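\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tB}{\tilde B}
\newcommand{\tC}{\tilde C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bK}{\mathbf K}

\begin{document}

\begin{center}
{\bf Bratteli and Elliott theorems for all canonical subalgebras\\ of AF $C^*$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
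\bigskip

The classification of approximately finite (AF) $C^*$-algebras rests on two theorems. By Bratteli's theorem \cite{bra}, an isomorphism can be perturbed to one which comes from a commuting diagram of finite-dimensional algebras. By Elliott's theorem \cite{ell}, such diagrams are governed by the scaled ordered group $K_0$. Power \cite{p-k0} began the search for a corresponding theory of \emph{canonical subalgebras}. These are the closed subalgebras of AF $C^*$-algebras which contain a canonical masa or, equivalently, the limits of digraph algebras under regular embeddings. He equipped $K_0$ with an algebraic order, and showed that the resulting invariant is complete under certain conjugacy and realisation hypotheses, but not in general.

We prove both theorems for all canonical subalgebras. Every isometric isomorphism is induced by a commuting diagram between the given direct systems, up to an inner automorphism arbitrarily close to the identity. The maps in this diagram need not be regular, but they can be described explicitly: they are assembled from the spectral resolutions of commutative subgroups of finite Heisenberg groups. From this we obtain a complete invariant for isometric isomorphism. It is a countable system of ordered groups which contains $K_0$ and its algebraic order, and it is computed as a direct limit from any presentation. We also determine which digraphs are functorial. This is Problem 1 of Power \cite{p-afa}, raised again by Haworth and Power \cite{hp}.

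For triangular algebras the masa is intrinsic, and isometric isomorphisms are described by the fundamental relation \cite{p-book}. In the nontriangular case there have been two obstacles. First, Donsig and Power \cite{dp} found two canonical masas in one algebra which are not approximately inner conjugate, so irregular linking maps cannot be avoided. Secondly, irregular embeddings occur in continuous families, and Bratteli's theorem is false for irregular systems \cite[Example 3.6]{p-afa}. Earlier classifications have accordingly concerned regular isomorphism of systems \cite{p-grot}, special families of embeddings \cite{hopp}, or families satisfying functoriality and perturbational stability hypotheses \cite{p-afa,hp}. We need no such hypotheses. The formal pattern of our invariant is that of Power's dimension modules \cite{p-grot,p-afa}. What is new is that a countable and explicit family of embeddings accounts for every isomorphism.

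In section 1 we describe embeddings by arrays of projections, and define Weyl embeddings and the invariant. In section 2 we compare two canonical masas and show that their relative position is locally rigid. Section 3 contains the main results, Theorems \ref{bratteli}, \ref{structure} and \ref{elliott}. In section 4 we apply them to the uniqueness of masas and to functorial digraphs, and give examples.

\section{Embeddings and higher algebraic orders}

Let $B$ be the closed union of finite-dimensional $C^*$-algebras $B_1\subseteq B_2\subseteq\cdots$, with matrix units chosen so that each matrix unit of $B_n$ is a sum of matrix units of $B_{n+1}$. The closed span $C$ of the diagonal matrix units is a \emph{canonical masa}, and a closed algebra $A$ with $C\subseteq A\subseteq B$ is a \emph{canonical subalgebra}. Such an algebra is the closed span of the matrix units it contains \cite[Theorem 4.7]{p-book}. Hence it is the closed union of the digraph algebras (FDCSL algebras) $A_n=A\cap B_n$. Write $A_\infty=\bigcup A_n$ and $B_\infty=\bigcup B_n$. When only $A$ is of interest we replace $B$ and $B_n$ by $C^*(A)$ and $C^*(A_n)$, and call $(A_n)$ a \emph{presentation}. Unitaries of $A$ are taken in $A\cap A^*$, with a unit adjoined if necessary. Homomorphisms of digraph algebras are always star-extendible, but need not be unital.

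A \emph{row} with labels in a set $J$ is a family $(p_a)_{a\in J}$ of projections on a Hilbert space $H$ with sum $1$. An \emph{array} is a finite family of rows $t=(p_{i,a})$ on the same space. Its \emph{support} is the set of labels $a$ for which some $p_{i,a}$ is nonzero. Equivalence, direct sums and irreducibility are understood as for representations. Any map $\chi:J\to J'$ gives a \emph{relabelling} $\chi_*t$, and if the rows of $t'$ are indexed by the labels of $t$ there is a \emph{composite} $t'\circ t$:
\[
(\chi_*t)_{i,b}=\sum_{\chi(a)=b}p_{i,a},\qquad (t'\circ t)_{i,b}=\sum_a p_{i,a}\otimes p'_{a,b}.
\]
If $P$ and $Q$ are finite posets, an \emph{order array} from $P$ to $Q$ is a finite-dimensional array with rows indexed by $P$ and labels in $Q$ such that
\[
p_{i,a}p_{j,b}=0\quad\text{whenever } i\le j \text{ and } a\not\le b .
\]
These are quantum homomorphisms in the sense of Man\v cinska and Roberson \cite{mr}. The one-dimensional ones are the order preserving maps. If $P$ is connected and $Q_0$ is a component of $Q$, then $\sum_{a\in Q_0}p_{i,a}$ is independent of $i$, so the array splits over the components of $Q$.

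For a digraph algebra $F$ let $P(F)$ be the set of minimal central projections of $F\cap F^*$, with $a\le b$ if $aFb\ne0$. Suppose that $P(F)$ is connected, so that $C^*(F)$ is a matrix algebra $M_k$, and let $\phi:F\to F'$ be a homomorphism. On the range of $\phi(e_{11})$ put
\[
p_{i,a}=\phi(e_{1i})\,a\,\phi(e_{i1}),\qquad a\in P(F').
\]
Then $a\phi(e_{ij})b=\phi(e_{i1})p_{i,a}p_{j,b}\phi(e_{1j})$. So rows belonging to the same element of $P(F)$ coincide, and we have an order array from $P(F)$ to $P(F')$.

This array determines $\phi$ up to inner conjugacy. Indeed, if a unitary $y$ carries the array of $\phi$ to that of $\psi$, then the partial isometry $\sum_i\psi(e_{i1})y\phi(e_{1i})$ commutes with every $a$, and extends to a unitary of $F'$ carrying $\phi$ to $\psi$. An order array on $H$ arises from some $\phi$ precisely when
\begin{equation}\label{size}
\sum_{i\in P(F)}(\rank i)(\rank p_{i,a})\le\rank a\quad\text{for all }a .
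\end{equation}
To see this, embed $\mathbb C^k\otimes H$ so that the range of $\sum_i e_{ii}\otimes p_{i,a}$ goes into the range of $a$. Composition of homomorphisms corresponds to composition of arrays. The regular homomorphisms, which are the direct sums of maps of multiplicity one, correspond to arrays with commuting entries. If $P(F)$ is not connected there is one array for each component, and the sum in (\ref{size}) runs over all of them.

\begin{definition}
Let $t$ be a finite-dimensional irreducible array. Write $\Aut(t)$ for the group of permutations $\gamma$ of its support for which there is a unitary $U_\gamma$ with $U_\gamma p_{i,a}U_\gamma^*=p_{i,\gamma a}$ for all $i,a$. The array is \emph{homogeneous} if these unitaries act irreducibly. It is a \emph{Weyl array} if the unitaries of some abelian subgroup $G$ of $\Aut(t)$ already act irreducibly. A \emph{Weyl embedding} is an embedding whose arrays are direct sums of relabellings of Weyl arrays.
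\end{definition}

Weyl arrays can be listed. The unitaries $U_g$, $g\in G$, are unique up to scalars, so $U_gU_h=\omega(g,h)U_hU_g$ for an alternating bicharacter $\omega$. This is nondegenerate, since $U_g$ is scalar only for $g=0$. Thus $H$ carries the Schr\"odinger representation of $(G,\omega)$, and $|G|=(\dim H)^2$. The $U_h$ form an orthogonal basis of $\End(H)$, on which $G$ acts by distinct characters. By irreducibility each row is supported on a single orbit $Ga$. Its span is $G$-invariant, and so is spanned by the $U_h$ it contains. The kernel of the action on this span is the stabiliser $G_a$, so these $h$ form the annihilator $G_a^\perp$. Hence
\begin{equation}\label{rows}
G_a^\perp\subseteq G_a,\text{ and the row is the spectral resolution of }\{U_h:h\in G_a^\perp\}.
\end{equation}
In particular there are only countably many Weyl arrays, up to equivalence and renaming of labels. Regular embeddings correspond to $G=0$.

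\begin{lemma}\label{finite}
Up to equivalence and renaming of labels, there are only finitely many homogeneous arrays with $k$ rows and dimension at most $N$.
\end{lemma}

\begin{proof}
The support has at most $kN$ elements. So the unitaries of determinant one which implement elements of $\Aut(t)$ form an irreducible group $\Gamma$ of bounded order, and there are finitely many such groups up to conjugacy. By the orthogonality relations,
\[
p_{i,a}=\frac{\dim H}{|\Gamma|}\sum_{U\in\Gamma}\tr(p_{i,a}U^*)\,U .
\]
Either $U$ moves $p_{i,a}$ to an orthogonal projection and the trace is zero, or $U$ commutes with $p_{i,a}$ and the trace is a sum of at most $N$ roots of unity of bounded order.
\end{proof}

The \emph{admissible} arrays are the smallest class of order arrays between connected finite posets which contains the order arrays that are relabellings of Weyl arrays, and is closed under equivalence, direct sums, summands and composition. A homomorphism is admissible if its arrays are.

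\begin{definition}
For a connected finite poset $P$ and a digraph algebra $F$, let $K_P(F)$ be the free abelian group, with its natural positive cone, on the classes of irreducible admissible arrays from $P$ to components of $P(F)$. For a presentation $(A_n)$ of $A$ put $K_P(A)=\varinjlim K_P(A_n)$. The invariant $\bK(A)$ consists of these countable ordered groups, the operations
\[
K_P(A)\to K_{P'}(A),\qquad x\mapsto x\circ s,
\]
given by the admissible arrays $s$ from $P'$ to $P$, and the scale $\Sigma(A)$ in $K_{\rm point}(A)=K_0(A)$.
\end{definition}

Each point $i$ of $P$ gives an operation $\partial_i:K_P(A)\to K_0(A)$. If $P$ is the chain $1<2$, then by \cite[Lemma 2.2]{p-k0} the algebraic order consists of the pairs $(\partial_1x,\partial_2x)$ in $\Sigma(A)^2$ with $x\ge0$. So the groups $K_P(A)$ may be regarded as higher algebraic orders. It is not yet clear that they are independent of the presentation.

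\section{Pairs of canonical masas}

In this section $B$ is a unital AF $C^*$-algebra with two canonical masas $C$ and $\tC$, coming from unital chains $(B_n)$ and $(\tB_n)$. We fix a closed subalgebra $A$ which contains both masas, and put $D=A\cap A^*$. We do not assume that $A$ generates $B$.

Let $X$ be the Gelfand space of $C$. The matrix units of $B_\infty$ act as partial homeomorphisms of $X$, and this represents $B$ faithfully on $\ell^2(X)$. The weak closure $B''$ is the product of the algebras $\mathcal L(\ell^2(\Omega))$ over the orbits $\Omega$. The fundamental relation $R(A)$ is the set of pairs $(x,y)$ such that some matrix unit in $A$ carries $\delta_y$ to $\delta_x$. It is a preorder with symmetric part $R(D)$. Let $J$ be the poset $X/R(D)$, and call the class of a point its \emph{label}. For $a\in J$ let $p_a$ be the projection onto $\ell^2(a)$, and put
\[
E(T)=\sum_{a\in J}p_aTp_a .
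\]
The $p_a$ commute with $D$, and $a\le b$ if and only if $p_aAp_b\ne0$. An element of $B_\infty$ which commutes with every $p_a$ lies in $D$, since by compactness a matrix unit with graph in $R(D)$ is a finite sum of matrix units of $D$.

An \emph{$n$-class} is an orbit $O$ of the matrix units of $B_n$. It belongs to one simple summand of $B_n$, which acts as $\End(\ell^2(O))$, and two classes belonging to the same summand are in natural bijection. Put $\cB_n=\prod_O\End(\ell^2(O))$. The $n$-classes form a compact totally disconnected space, and since $R(A)$ is a union of graphs of matrix units, the bijection from a class to any sufficiently near class carries $R(A)$ into $R(A)$. By compactness there is a locally constant map $O\mapsto\hat O$ of this space into itself such that each natural bijection $\hat O\to O$ is defined and carries $R(A)$ into $R(A)$. In particular, the partition of $O$ by labels is coarser than that of $\hat O$.

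For $T\in\cB_n$ let $\rho_n(T)$ act on $\ell^2(O)$ as $T$ acts on $\ell^2(\hat O)$. Then
\[
\rho_n:\cB_n\to B_\infty
\]
is a unital $*$-homomorphism. It is the identity on $B_n$, and it takes operators which commute with all the $p_a$ into $D$.

The first lemma shows that $E$ is also compatible with the second masa. Let $\cC=\tC''$, and let $\cM$ be the norm closed span of $\tB_\infty\cC$.

\begin{lemma}\label{expect}
{\rm (i)} $\cM$ is a $C^*$-algebra, and every element of $\cM$ which commutes with $\tC$ lies in $\cC$.

{\rm (ii)} If $x$ is a matrix unit of $\tB_n$ then $E(x)=xq$ for a projection $q$ in $\cC$. Hence $E(B)\subseteq\cM$.
\end{lemma}

\begin{proof}
(i) The matrix units of $\tB_n$ normalise $\cC$, so the span $\cM_n$ of $\tB_n\cC$ is a $*$-algebra. The contraction $T\mapsto\sum eTe$, summed over the diagonal matrix units of $\tB_n$, maps $\cM_n$ into $\cC$ and fixes the commutant of $\tC$. So for $T$ in this commutant, $\operatorname{dist}(T,\cC)\le\operatorname{dist}(T,\cM_n)$ for all $n$.

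(ii) Let $\Phi_m$ be the conditional expectation of $\tB_m$ onto $D\cap\tB_m$ which deletes the matrix units outside $D$. Then $\Phi_m(x)=xq_m$, where the $q_m$ are increasing projections of $\tC$. Thus the $\Phi_m$ converge strongly on $\tB_\infty$. The limit extends to a unital contraction $\Phi:B\to D''$, with $\Phi(x)=x\sup q_m$ and $\Phi(bd)=\Phi(b)d$ for $d\in D$.

It remains to show that $\Phi=E$. For $y\in X$ the state $b\mapsto\langle\Phi(b)\delta_y,\delta_y\rangle$ extends the character $y$ of $C$, because $C\subseteq D$. A character of a canonical masa has a unique state extension, so this state is $\langle b\delta_y,\delta_y\rangle$. If $z$ has the same label as $y$ then $\delta_z=d\delta_y$ for some $d\in D$, and replacing $b$ by $bd$ gives $\langle\Phi(b)\delta_z,\delta_y\rangle=\langle b\delta_z,\delta_y\rangle$. All other entries of $\Phi(b)$ vanish, since it commutes with the $p_a$.
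\end{proof}

Given orthogonal projections $e_1,\dots,e_k$ in $D$, a \emph{frame} is a family $v=(v_i)$ of partial isometries on $\ell^2(X)$ with $v_i^*v_i=e_1$ and $v_iv_i^*=e_i$. Its array is $t(v)=(v_i^*p_av_i)$, acting on $e_1\ell^2(X)$. Write $\|v-v'\|=\max\|v_i-v_i'\|$.

In the next three lemmas $(e_{ij})$ are the matrix units of a simple summand $M_k$ of some $\tB_n$. We put $e_i=e_{ii}$, and let $t=(p_{i,a})$ be the array of the frame $e=(e_{i1})$. Each $p_{i,a}$ commutes with $\tC$, because $p_a$ does and $e_{i1}$ normalises $\tC$. Define normal contractions of $e_1B''e_1$ by
\[
\Delta_{ij}(T)=\sum_ap_{i,a}Tp_{j,a}=e_{1i}E(e_{i1}Te_{1j})e_{j1}.
\]
They are idempotent. Multiplying by the projections of rows $i$ and $j$ shows that $\Delta_{ij}(T)=T$ if and only if $p_{i,a}T=Tp_{j,a}$ for all $a$, and that $\Delta_{ij}(T)=0$ if and only if $p_{i,a}Tp_{j,a}=0$ for all $a$.

\begin{lemma}\label{flat}
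The maps $\Delta_{ij}$ commute with one another. In an irreducible summand of $t$, any two rows $i,j$ are either equal or \emph{disjoint}, in the sense that $p_{i,a}p_{j,a}=0$ for all $a$.
\end{lemma}

\begin{proof}
Let $x$ be a matrix unit of $e_1\tB_me_1$, with $m\ge n$. Then $e_{i1}xe_{1j}$ is a matrix unit too. By Lemma \ref{expect} there are projections $q_{ij}\in\cC$, depending on $x$, such that $\Delta_{ij}(xc)=xq_{ij}c$ for all $c\in\cC$. So the maps commute on a weak* dense subspace. Also $\Delta_{ij}(e_1)$ is a projection in $\cC$. It therefore commutes with $t$, and is $0$ or $1$ on each irreducible summand.
\end{proof}

By the usual perturbation lemmas \cite[III.3]{dav}, some unitary of $D$ moves the diagonal matrix units of $\tB_n$ into $D\cap B_\infty$. Conjugating the second chain by it does not change the equivalence class of $t$. In the next two lemmas we therefore assume that the $e_i$ lie in $B_\infty$. Then $e$ is a norm limit of frames in $B_\infty$.

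We use the following theorem of Christensen \cite[Theorem 4.3]{chr}. Let $\cN$ be an injective von Neumann algebra whose unit ball lies within $\gamma<1/100$ of a von Neumann algebra $\cN_1$ on the same space. Then $U\cN U^*\subseteq\cN_1$ for some unitary $U$ with $\|U-1\|\le150\gamma$.

\begin{lemma}\label{approx}
The array $t$ is a direct sum of irreducible arrays of bounded finite dimension. Moreover $e$ is a norm limit of frames in $B_\infty$ whose arrays are direct sums of relabellings of irreducible summands of $t$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and choose a frame $w$ in some $B_m$ with $\|w-e\|<\delta$. Let $\cN$ be the centre of $e_1\cB_me_1$. A contraction $T$ in $\cN$ satisfies $T=w_i^*E(w_iTw_i^*)w_i$, so $\|\Delta_{ii}(T)-T\|\le4\delta$. Hence $T$ is within $4k\delta$ of $\Delta_{11}\cdots\Delta_{kk}(T)$, and by Lemma \ref{flat} this operator commutes with $t$. Christensen's theorem, applied on each orbit, gives a unitary $U$ on $e_1\ell^2(X)$ such that $\|U-e_1\|\le600k\delta$ and $U^*tU$ commutes with $\cN$. So $U^*tU$ decomposes over the $m$-classes, and the first assertion follows.

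The operator
\[
x_i=\sum_a(w_i^*p_aw_i)(U^*p_{i,a}U)=w_i^*E(w_iU^*e_{1i})e_{i1}U
\]
lies in $e_1\cB_me_1$, is within $2(1+600k)\delta$ of $e_1$, and intertwines the $i$th rows of $U^*tU$ and $t(w)$. Let $y_i$ be its unitary part. Then $(w_iy_i)$ is a frame in $\cB_m$ with array $U^*tU$. Put $v_i=\rho_m(w_iy_i)$. This is a frame in $B_\infty$, and $\|v_i-w_i\|\le\|y_i-e_1\|$, which tends to zero with $\delta$. Its array on a class $O$ is a relabelling of the part of $U^*tU$ on $\hat O$.
\end{proof}

The next lemma is the source of the rigidity.

\begin{lemma}\label{homog}
Every irreducible summand of $t$ is homogeneous.
\end{lemma}

\begin{proof}
Fix an integer $s$ and a noncommutative polynomial $f$ in variables indexed by $\{1,\dots,k\}\times\{1,\dots,s\}$. For an array $t'$ with $k$ rows and labels in $J$ put
\[
\bar f(t')=\int f(\chi_*t')\,d\chi ,
\]
where $\chi$ runs over $\{1,\dots,s\}^J$ with its Haar probability measure. The integrand is bounded and strongly continuous. This construction respects equivalence and direct sums, and is unaffected by renaming labels. Also $\bar f(t(v))$ is norm continuous in $v$, because each entry of $\chi_*t(v)$ has the form $v_i^*qv_i$ with $q$ a projection independent of $v$.

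Let $v$ be a frame in $B_m$. The restriction of $\bar f(t(v))$ to an $m$-class $O$ depends only on the summand of $B_m$ to which $O$ belongs and on the partition of $O$ by labels. If $(g_{\alpha\beta})$ are the matrix units of that summand, then $\sum_\gamma g_{\gamma\alpha}E(g_{\alpha\beta})g_{\beta\gamma}$ is the projection onto those classes in which points $\alpha$ and $\beta$ have the same label. Hence $\bar f(t(v))$ lies in the algebra generated by $B_m$ and $E(B_m)$, which is contained in $\cM$. Letting $v$ tend to $e$ we obtain $\bar f(t)\in\cM$.

Since the entries of $t$ commute with $\tC$, so does $\bar f(t)$, and so $\bar f(t)\in\cC$ by Lemma \ref{expect}. It follows in turn that $\bar f(t)$ commutes with the entries of $t$. Thus $\bar f(t_0)$ is a scalar for every irreducible summand $t_0$, and for all $s$ and $f$.

Now $t_0$ is finite-dimensional, and we may identify its support with $S=\{1,\dots,s\}$. If $\chi:S\to S$ is not in $\Aut(t_0)$, then $\chi_*t_0$ has no summand equivalent to $t_0$, since either it has smaller support or it is irreducible and inequivalent to $t_0$. Given an operator $T$ on the space of $t_0$, we can therefore choose $f$ with $f(t_0)=T$ and $f(\chi_*t_0)=0$ for all such $\chi$. Then
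\[
\bar f(t_0)=s^{-s}\sum_{\gamma\in\Aut(t_0)}U_\gamma^*TU_\gamma .
\]
This is scalar for every $T$, so the $U_\gamma$ act irreducibly.
\end{proof}

Let $\cT$ be a finite set of finite-dimensional arrays with $k$ rows. An array is \emph{of type $\cT$} if it is a direct sum of summands of relabellings of members of $\cT$. The next lemma does not involve the second masa.

\begin{lemma}\label{close}
There is a constant $\kappa=\kappa(\cT)$ with the following property. Let $v,v'$ be frames in $B_\infty$ for the same projections $e_i$, with arrays of type $\cT$, and suppose that $\delta=\|v-v'\|<1/\kappa$. Then there is a unitary $u\in D\cap B_\infty$, equal to the identity on $1-\sum e_i$, such that $\|u-1\|\le\kappa\delta$ and $uv_iv_j^*u^*=v_i'v_j'^*$ for all $i,j$.
\end{lemma}

\begin{proof}
Take $m$ with both frames in $B_m$, and let $(p_{i,a})$ and $(p'_{i,a})$ be their arrays. Define a contraction of $e_1\cB_me_1$ by
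\[
\Theta(T)=\frac1k\sum_{i,a}p'_{i,a}Tp_{i,a}=\frac1k\sum_iv_i'^*E(v_i'Tv_i^*)v_i .
\]
Then $\|\Theta(e_1)-e_1\|\le2\delta$. On each $m$-class decompose both arrays into irreducibles. The space of operators from a summand of the first array to a summand of the second is invariant under $\Theta$. On this space $\Theta$ is a mean of $k$ orthogonal projections for the Hilbert--Schmidt inner product. So it is diagonalisable, and its fixed vectors are the intertwiners.

Up to equivalence and simultaneous renaming of labels, only finitely many pairs of summands can occur. Hence all the eigenvalues lie in a finite set $\Lambda$ which depends only on $\cT$. Choose a polynomial $g(z)=1-h(z)(1-z)$ which vanishes on $\Lambda\setminus\{1\}$. Then $g(\Theta)(e_1)$ intertwines the two arrays, and it is within $2\delta\|h\|_1$ of $e_1$, where $\|h\|_1$ is the sum of the moduli of the coefficients. For small $\delta$ let $y$ be its unitary part. The unitary
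\[
u_0=\sum_iv_i'yv_i^*+1-\sum_ie_i
\]
lies in $\cB_m$, commutes with the $p_a$, and carries $v_iv_j^*$ to $v_i'v_j'^*$. Take $u=\rho_m(u_0)$.
\end{proof}

\begin{lemma}\label{glimm}
Let $F$ be a finite-dimensional $C^*$-subalgebra of $B_\infty$.

{\rm (i)} If $u$ is a unitary of $D$ with $uFu^*\subseteq B_\infty$, then $u$ is a norm limit of unitaries $w\in D\cap B_\infty$ such that $\Ad w=\Ad u$ on $F$.

{\rm (ii)} If $F\subseteq\tB_n$ and $\varepsilon>0$, there is a unitary $u\in D$ commuting with $F$ such that $\|u-1\|<\varepsilon$ and $u\tB_nu^*\subseteq B_\infty$.
\end{lemma}

\begin{proof}
(i) Compression to the $m$-classes, followed by $\rho_m$, is a contractive $B_m$-bimodule map $B\to B_\infty$. It fixes $B_m$ and takes $D$ into $D$. The images $d_m$ of $u$ therefore converge to $u$, and for large $m$ they satisfy $d_mx=(uxu^*)d_m$ for $x\in F$. Take their unitary parts.

(ii) We first find some unitary $u\in D$ with $u\tB_nu^*\subseteq B_\infty$. As before, we may assume that the diagonal matrix units of $\tB_n$ lie in $B_\infty$. Consider one summand, with frame $e$ and array $t$. By Lemmas \ref{finite}, \ref{approx} and \ref{homog}, the irreducible summands of $t$ form a finite set $\cT$, up to equivalence and renaming of labels. By Lemma \ref{approx} there are frames $v^{(r)}$ in $B_\infty$, with arrays of type $\cT$, such that $\|v^{(r)}-e\|<2^{-r-1}/\kappa$ for $r\ge1$.

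Lemma \ref{close} gives unitaries $u_r\in D$, with $\|u_r-1\|\le2^{-r}$, carrying the matrix units of $v^{(r)}$ to those of $v^{(r+1)}$. The products $u_r\cdots u_1$ converge in norm. The inverse of the limit carries $e_{ij}$ to $v_i^{(1)}v_j^{(1)*}\in B_\infty$, and is the identity on $1-\sum e_i$. The product of these unitaries over the summands of $\tB_n$ is the desired $u$.

Now $uFu^*\subseteq B_\infty$. Choose $w$ as in (i) with $\|w-u\|<\varepsilon$, and replace $u$ by $w^*u$.
\end{proof}

\section{Classifying canonical subalgebras}

We begin with the relative form of Bratteli's theorem.

\begin{theorem}\label{bratteli}
Let $A$ be a closed subalgebra of an AF $C^*$-algebra $B$ which contains two canonical masas of $B$, with chains $(B_n)$ and $(\tB_n)$. For every $\varepsilon>0$ there is a unitary $u$ of $A$ such that $\|u-1\|<\varepsilon$ and $u\tB_\infty u^*=B_\infty$.
\end{theorem}

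\begin{proof}
Adjoining a unit if necessary, we are in the situation of section 2. That situation is symmetric in the two chains, and is preserved if either chain is conjugated by a unitary of $D$. We construct unitaries $u_r,w_r\in D$, with $u_0=w_0=1$, and increasing integers $n_r,m_r$, such that
\[
u_r\tB_{n_r}u_r^*\subseteq w_rB_{m_r}w_r^*\subseteq u_{r+1}\tB_{n_{r+1}}u_{r+1}^*\qquad(r\ge1).
\]
Lemma \ref{glimm}(ii) gives $u_1$ with $u_1\tB_1u_1^*\subseteq B_\infty$, and we put $n_1=1$. Suppose that $F=u_r\tB_{n_r}u_r^*$ lies in $w_{r-1}B_\infty w_{r-1}^*$, and choose $m_r$ with $F\subseteq w_{r-1}B_{m_r}w_{r-1}^*$. The lemma gives a unitary $z$ close to $1$ which commutes with $F$ and moves $w_{r-1}B_{m_r}w_{r-1}^*$ into $u_r\tB_\infty u_r^*$. Put $w_r=zw_{r-1}$, and obtain $n_{r+1}$ and $u_{r+1}$ in the same way.

The corrections can be taken so small that the sequences converge to unitaries $u_\infty,w_\infty$ within $\varepsilon/2$ of $1$. Each correction commutes with the algebras already constructed, so the displayed inclusions persist with $u_\infty$ and $w_\infty$. Take $u=w_\infty^*u_\infty$.
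\end{proof}

To describe the linking maps, return to the situation of section 2 and assume that $\tB_\infty=B_\infty$. A \emph{piece} is an irreducible summand of the array of a simple summand of some $\tB_n$. Pieces correspond to the minimal subspaces $L$ of $\ell^2(X)$ which are invariant under $\tB_n$ and all the $p_a$. The piece acts on $e_{11}L$, and $L$ is identified with $\mathbb C^k\otimes e_{11}L$. Each such $L$ lies in $\ell^2(\Omega)$ for a single orbit $\Omega$. We then say that the piece lies over $\Omega$, and we write $J_\Omega$ for the poset of labels of points of $\Omega$.

\begin{lemma}\label{enlarge}
Let $t=(p_{i,a})$ be a piece over $\Omega$, and let $S$ be a finite subset of $J_\Omega$ containing its support. There are a piece $t'=(p'_{r,a})$ over $\Omega$, with matrix units $(e'_{rs})$, a subspace $Z$ of its space, and a map $f$ from the rows of $t$ to those of $t'$, with the following properties.
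\begin{itemize}
\item[\rm(i)] For each $a\in S$, the space $Z$ is invariant under the $p'_{r,a}$ and is spanned by the subspaces $p'_{r,a}Z$.
\item[\rm(ii)] The array $(p'_{f(i),a})$ has a summand equivalent to $t$ on a subspace of $Z$.
\item[\rm(iii)] If $\gamma\in\Aut(t')$ and $a\le b$ in $S$, then $\gamma a\le\gamma b$.
\item[\rm(iv)] If $p_{i,a}p_{j,b}=0$ whenever $a\not\le b$, then $e'_{f(i)f(j)}\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ come from the matrix units $(e_{ij})$ of $\tB_n$ and the subspace $L$. Since $\tB_n$ lies in some $B_l$, we may take $L\subseteq\ell^2(O_0)$ for an $l$-class $O_0\subseteq\Omega$. Increasing $l$, we may suppose that every label of $S$ occurs in $O_0$. Choose $m\ge l$ so that each pair of $R(A)\cap(O_0\times O_0)$ is in the graph of a matrix unit of $A_m$. Let $O$ be the $m$-class containing $O_0$, and choose $n'\ge n$ with $B_m\subseteq\tB_{n'}$.

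By Lemma \ref{approx}, $\ell^2(X)$ is a direct sum of minimal subspaces for $\tB_{n'}$ and the $p_a$. Choose one of them, $L'$, whose projection $\Pi$ does not annihilate $\ell^2(O)$, and let $t'$ be its piece. The projection $\Pi$ commutes with the $p_a$ and with $B_m$. As $B_m$ is irreducible on $\ell^2(O)$, it follows that $\Pi$ is injective there. Let $Z$ be the span of $e'_{11}\tB_{n'}\Pi\ell^2(O)$.

(i) Let $y\in O$ have label $a$. Since $\ell^2(O)=B_m\delta_y$, the vectors $\xi_r=e'_{1r}\Pi\delta_y$ span $Z$, and $p'_{r,a}\xi_r=\xi_r$. By Lemma \ref{flat}, each $p'_{s,a}$ either fixes or annihilates $\xi_r$.

(ii) Choose $r$ with $e'_{rr}\le e_{11}$ and $e'_{rr}\Pi L\ne0$, and define $f$ by $e_{i1}e'_{rr}=e'_{f(i)r}$. Then $e'_{1r}\Pi$ maps $e_{11}L$ into $Z$, is nonzero, and intertwines $p_{i,a}$ with $p'_{f(i),a}$.

(iii) There is a matrix unit $x$ of $A_m$ such that $p_axp_b$ is nonzero on $\ell^2(O)$, and hence on $L'$. The unitary $1\otimes U_\gamma$ on $L'$ commutes with $\tB_{n'}$, and so with $x$. It carries $p_a$ and $p_b$ to $p_{\gamma a}$ and $p_{\gamma b}$. Thus $p_{\gamma a}xp_{\gamma b}\ne0$.

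(iv) In the summand of $B_m$ to which $O$ belongs, let $c$ be the element acting on $\ell^2(O)$ as the projection onto $L$. It commutes with $\tB_n$. By hypothesis the matrix of $e_{ij}c$ on $\ell^2(O)$ is supported in $R(A)\cap(O_0\times O_0)$, so $e_{ij}c\in A_m$. Since $c$ fixes $\Pi L$, we have $e'_{rr}ce'_{rr}=\lambda e'_{rr}$ with $\lambda>0$. Therefore
\[
\lambda e'_{f(i)f(j)}=e'_{f(i)r}\,c\,e'_{rf(j)}=e'_{f(i)f(i)}\,e_{ij}c\,e'_{f(j)f(j)}\in A.\qedhere
\]
\end{proof}

\begin{lemma}\label{weyl}
Every piece is a Weyl array. The abelian group $G$ can be chosen to act on the support by order automorphisms.
\end{lemma}

\begin{proof}
Let $t$ be a piece on $H$ with support $S$, and apply Lemma \ref{enlarge}. Let $H'$ be the space of $t'$. Delete repeated rows from $t'$, adjusting $f$ accordingly. The remaining rows are disjoint, so $\sum_rp'_{r,a}=1$ on $Z$ for each $a\in S$.

Let $\cQ$ be the unital $C^*$-algebra generated by the $p'_{r,a}$ with $a\in S$, and let $\cQ_0$ be the unital subalgebra generated by the $p'_{f(i),a}$ with $a\in S$. Let $q$ be the projection onto the sum of the copies of $t$ in the array $(p'_{f(i),a})$. Since $t$ is supported in $S$, this is a minimal central projection of $\cQ_0$. By (i) and (ii) there is an irreducible $\cQ$-submodule $Z_0$ of $Z$ with $qZ_0\ne0$. Let $z$ be the corresponding minimal central projection of $\cQ$. Then $\cQ z\cong\End(Z_0)$ and $\cQ_0qz\cong\End(H)$.

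If an irreducible group of unitaries permutes a family of orthogonal projections, then the stabiliser of any one of them acts irreducibly on its range. By Lemma \ref{homog} this applies to $\Aut(t')$, which permutes the isotypic projections of $(p'_{f(i),a})$. So the stabiliser of $q$ acts irreducibly on $qH'$. This stabiliser preserves $S$, and so normalises $\cQ$ and $\cQ_0$. Applying the same remark again, we find that the stabiliser $\Gamma$ of both $q$ and $z$ acts irreducibly on $qzH'$.

Let $G$ be the restriction of $\Gamma$ to $S$. The group $\Gamma$ acts on $\cQ_0qz\cong\End(H)$ by $p_{i,a}\mapsto p_{i,\gamma a}$, and fixes only the scalars. So $G$ is a subgroup of $\Aut(t)$ which acts irreducibly. It preserves the order by (iii). It remains to show that it is abelian.

By Lemma \ref{flat}, $\End(H')$ is spanned by joint eigenvectors of the idempotents $\Delta_{rs}$. Compress these to $Z_0$, and write $\pi_{r,a}$ for the restriction of $p'_{r,a}$ to $Z_0$. We obtain nonzero operators $V$ spanning $\End(Z_0)$ such that, for each pair $r,s$, either
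\[
\pi_{r,a}V=V\pi_{s,a}\ \text{ for all }a\in S,\qquad\text{or}\qquad\pi_{r,a}V\pi_{s,a}=0\ \text{ for all }a\in S.
\]
Fix $V$ and $s$. If the second alternative holds for every $r$, then summing over $r$ gives $V\pi_{s,a}=0$ for all $a\in S$. In either case the kernel of $V$ is invariant under the $\pi_{s,a}$. As $s$ is arbitrary and $Z_0$ is irreducible, $V$ is invertible. Consequently, for each $s$ with some $\pi_{s,a}\ne0$, there is an $r$ such that $V\pi_{s,a}V^{-1}=\pi_{r,a}$ for all $a\in S$.

On the other hand, each $\gamma\in\Gamma$ induces an automorphism $\beta_\gamma$ of $\cQ z\cong\End(Z_0)$ with $\beta_\gamma(\pi_{s,a})=\pi_{s,\gamma a}$. Since $\Ad V$ moves only the first index and $\beta_\gamma$ moves only the second, they commute. So $\beta_\gamma(V)$ is a scalar multiple of $V$. The operators $V$ span $\End(Z_0)$, and hence the $\beta_\gamma$ commute with one another. Finally $\beta_\gamma$ determines $\gamma$ on $S$, since every $a\in S$ has some $\pi_{s,a}\ne0$ and the entries of a row are orthogonal.
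\end{proof}

The appearance of abelian groups here is analogous to their appearance in the classification of isocategorical groups by Etingof and Gelaki \cite{eg}.

\begin{theorem}\label{structure}
Let $A$ and $A'$ be canonical subalgebras with presentations $(A_n)$ and $(A_n')$, let $\theta:A\to A'$ be an isometric isomorphism, and let $\varepsilon>0$. There is a unitary $u$ of $A'$ with $\|u-1\|<\varepsilon$ such that $\Ad u\circ\theta$ maps $A_\infty$ onto $A'_\infty$. Every isometric isomorphism which maps $A_\infty$ onto $A'_\infty$ is induced by a commuting diagram
\[
A_{n_1}\to A'_{m_1}\to A_{n_2}\to A'_{m_2}\to\cdots
\]
of Weyl embeddings.
\end{theorem}

\begin{proof}
A nonunital canonical subalgebra contains an approximate unit of projections for its $C^*$-algebra. So $\theta$ extends isometrically to the unitisations, and we may assume that the algebras are unital. Pitts \cite[Theorem 2.16]{pitts} has shown that an isometric isomorphism between closed algebras which contain $C^*$-diagonals, such as canonical masas, extends to an isomorphism of the generated $C^*$-algebras. The first assertion now follows from Theorem \ref{bratteli}.

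For the second, identify the two algebras, so that $\tB_\infty=B_\infty$. Given $n$, choose $m$ with $\tB_n\subseteq B_m$. For $l>m$, the multiplicity-free representation of $B_l$ is a direct sum of irreducible $B_m$-modules spanned by standard basis vectors, one for each cylinder set $W$ of $m$-classes at level $l$. For large $l$ the map $O\mapsto\hat O$ is constant on each $W$. If two points of $\hat O$ have the same label, then so do the corresponding points of every class in $W$, and so the corresponding matrix unit of $B_l$ lies in $D$. Thus on each of these modules the arrays of the inclusion $A\cap\tB_n\to A_l$ are relabellings of the arrays on $\ell^2(\hat O)$. Hence
\begin{equation}\label{link}
\begin{gathered}
\text{for large $l$, the arrays of the inclusion $A\cap\tB_n\to A_l$}\\
\text{are direct sums of relabellings of pieces.}
\end{gathered}
\end{equation}
By Lemma \ref{weyl} this inclusion is a Weyl embedding. The same holds with the chains interchanged.
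\end{proof}

An automorphism of $A$ is \emph{approximately inner} if it is a pointwise limit of conjugations by unitaries of $A$.

\begin{theorem}\label{elliott}
The invariant $\bK(A)$ is independent of the presentation, and each isometric isomorphism $\theta:A\to A'$ of canonical subalgebras induces, functorially, an isomorphism $\theta_*:\bK(A)\to\bK(A')$. Every isomorphism of the invariants is of this form, and $\theta_*$ determines $\theta$ precisely up to an approximately inner automorphism. In particular, $A$ and $A'$ are isometrically isomorphic if and only if $\bK(A)\cong\bK(A')$.
\end{theorem}

\begin{proof}
Fix presentations. If $\theta(A_\infty)=A'_\infty$, then the diagram of Theorem \ref{structure} consists of admissible maps and induces $\theta_*$. In general put $\theta_*=(\Ad u\circ\theta)_*$, with $u$ any unitary for which $\Ad u\circ\theta$ maps $A_\infty$ onto $A'_\infty$. If $u'$ is another choice, then by Lemma \ref{glimm}(i) the map $\Ad(u'u^*)$ agrees on each $A_n'$ with conjugation by a unitary of some $A_m'$. It therefore acts trivially on $\bK(A')$. So $\theta_*$ is well defined, and functoriality follows. Taking $\theta$ to be the identity gives independence of the presentation.

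For a digraph algebra $F$, let $[F,A]$ be the direct limit of the sets of inner conjugacy classes of admissible homomorphisms $F\to A_n$. Let $P_1,\dots,P_l$ be the components of $P(F)$. By section 1, and in particular (\ref{size}),
\[
[F,A]=\Big\{(x_j)\in\prod_jK_{P_j}(A)^+:\ \sum_j\sum_{i\in P_j}(\rank i)\,\partial_ix_j\in\Sigma(A)\Big\}.
\]
Composition with an admissible map $F'\to F$ is expressed by sums of operations. So an isomorphism $\lambda:\bK(A)\to\bK(A')$ gives bijections $[F,A]\to[F,A']$ which commute with such compositions.

Write $\iota$ for inclusion maps. Choose $\phi_1:A_1\to A'_{m_1}$ representing $\lambda[\iota]$, and $\psi_1:A'_{m_1}\to A_{n_2}$ representing $\lambda^{-1}[\iota]$. Then $[\psi_1\phi_1]=\lambda^{-1}[\phi_1]=[\iota]$. After increasing $n_2$ and conjugating $\psi_1$ by a unitary, we have $\psi_1\phi_1=\iota$. Continuing in this way gives a commuting diagram, and so an isometric isomorphism $\theta$. The maps $\theta_*$ and $\lambda$ agree on the classes of the inclusions $A_{n_r}\to A$. The components of these classes generate $\bK(A)$ under the operations, so $\theta_*=\lambda$.

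Finally let $\alpha$ be an isometric automorphism of $A$. We must show that $\alpha_*$ is the identity if and only if $\alpha$ is approximately inner, and we may assume that $\alpha(A_\infty)=A_\infty$. If $\alpha_*$ is the identity, then $\alpha$ agrees with an inner automorphism on each $A_n$.

Conversely, let $\alpha=\lim\Ad u_r$, where the $u_r$ may be taken in (the unitisation of) $A_\infty$. Let $(e_{ij})$ be the matrix units of a summand of $B_n$. After a small correction we may suppose that $u_re_{ii}u_r^*=\alpha(e_{ii})$. The frames $(u_re_{i1}u_r^*)$ have equivalent arrays and converge to the frame $(\alpha(e_{i1}))$. All these frames lie in $B_\infty$, and their arrays are of type $\cT$ for one finite set $\cT$. By Lemma \ref{close}, a unitary of some $A_m$ carries $(e_{ij})$ to $(\alpha(e_{ij}))$. So $\alpha_*$ fixes the generators of $\bK(A)$.
\end{proof}

\section{Functorial digraphs and examples}

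We now determine when irregular linking maps can occur. By a \emph{symplectic action} on a finite poset $Q$ we mean a faithful action, by order automorphisms, of a nonzero finite abelian group $G$ with a nondegenerate alternating bicharacter $\omega$, such that $G_a^\perp\subseteq G_a$ for every $a\in Q$.

\begin{theorem}\label{unique}
Let $A$ be a canonical subalgebra with canonical masa $C$. Suppose that each poset $J_\Omega$ has a finite subset which is contained in no finite subposet of $J_\Omega$ admitting a symplectic action. Then every canonical masa of $A$ is conjugate to $C$ by an approximately inner automorphism.
\end{theorem}

When $J_\Omega$ is finite, the hypothesis just says that $J_\Omega$ has no symplectic action.

\begin{proof}
By Theorem \ref{bratteli} we may assume that $\tB_\infty=B_\infty$. Suppose that some piece over $\Omega$ has dimension greater than one. By Lemma \ref{enlarge} there is another such piece whose support contains the given finite subset. By Lemma \ref{weyl} and (\ref{rows}) this support admits a symplectic action, which is a contradiction.

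So all pieces are one-dimensional, and by (\ref{link}) the inclusions $A\cap\tB_n\to A_l$ are regular for large $l$. We check that the reverse inclusions are eventually regular too. In the proof of Lemma \ref{enlarge} we now have $L'=\mathbb C^{k'}$, with each $p_a$ acting diagonally. Let $B_m\subseteq\tB_n\subseteq B_l\subseteq\tB_{n'}$, and let $(g_{\alpha\beta})$ be the matrix units of a summand of $B_m$. Split $\ell^2(X)$ into such minimal subspaces for $\tB_n$, each inside an $l$-class. On each of them, the labels partition the diagonal matrix units of a summand of $\tB_n$. If $d,d'$ are the sums of two parts of such a partition, then $g_{1\alpha}dg_{\alpha1}$ and $g_{1\beta}d'g_{\beta1}$ commute, because all the operators $g_{1\alpha}p_ag_{\alpha1}$ lie in $\ell^\infty(X)$.

Group the subspaces according to their summand and partition, and apply $\rho_l$. This gives finitely many projections $c$, with sum $1$ and commuting with $\tB_n$, such that $e_{ij}c\in D$ whenever $i,j$ lie in the same part of the partition attached to $c$. Take $n'$ so large that they lie in $\tB_{n'}$. Each multiplicity one summand of $\tB_n\to\tB_{n'}$ meets some $c$ in a nonzero diagonal entry. As in Lemma \ref{enlarge}(iv), this summand then maps each such $e_{ij}$ into $D$. So the arrays of $A_m\to A\cap\tB_{n'}$ are direct sums of relabellings of commuting arrays, and this inclusion is regular.

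The two presentations are therefore linked by a commuting diagram of regular embeddings. Haworth and Power \cite[Section 3]{hp} show that an isomorphism induced by such a diagram is approximately inner equivalent to one which carries masa to masa.
\end{proof}

In the other direction, a symplectic action on $Q$ produces a second poset. The construction is the abelian case of the twisting of graphs due to Musto, Reutter and Verdon \cite{mrv}. Let $(U_g)$ be the Schr\"odinger representation of $(G,\omega)$ on $H$. Let $Q^\omega$ be the set of all rows $(p_a)_{a\in Q}$ on $H$ with $U_gp_aU_g^*=p_{ga}$, and let $t=(p_{i,a})$ be the array formed by all of them. Put $i\le j$ if $p_{i,a}p_{j,b}=0$ whenever $a\not\le b$. This is a partial order, and $t$ is an order array from $Q^\omega$ to $Q$. The group $G$ acts on $Q^\omega$ by $p_{gi,a}=p_{i,ga}$.

\begin{lemma}\label{twist}
The array $t$ is irreducible. Its conjugate transpose $\bar t=(\bar p_{i,a})$, with rows indexed by $a$, is an order array from $Q$ to $Q^\omega$. Each of $\bar t\circ t$ and $t\circ\bar t$ is the direct sum of the one-dimensional arrays given by the elements of $G$.
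\end{lemma}

\begin{proof}
The $U_h$ with $h\in G_a^\perp$ span a commutative algebra whose minimal projections are permuted simply transitively by $G/G_a$. As in (\ref{rows}), the elements of $Q^\omega$ supported on $Ga$ are obtained by choosing one of these projections as $p_{i,a}$. Hence $\sum_ip_{i,a}=1$. Also $\sum_aG_a^\perp=G$ by faithfulness, so $t$ is irreducible.

Expanding in the basis $(U_h)$ and taking the trace, we see that nonzero entries $p_{i,a}$ and $p_{j,b}$ have nonzero product exactly when each $U_h$ with $h\in G_a^\perp\cap G_b^\perp$ has the same eigenvalue on both. If this holds for $(a,b)$, then it holds for $(ga,g'b)$ exactly when $g-g'\in G_a+G_b$, that is, when $(ga,g'b)$ is in the $G$-orbit of $(a,b)$. So $p_{i,a}p_{j,b}\ne0$ and $a\le b$ together imply $i\le j$. Thus $\bar t$ is an order array.

Finally, identify $H\otimes\bar H$ with $\End(H)$. Both composites are diagonal in the basis $(U_g)$, since
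\[
\sum_ap_{i,a}U_gp_{j,a}=\delta_{i,gj}U_g,\qquad\sum_ip_{i,b}U_gp_{i,a}=\delta_{b,ga}U_g.\qedhere
\]
\end{proof}

If $Q$ is connected then so is $Q^\omega$, since $\bar t$ is irreducible and has full support.

Let $P$ be a connected finite poset, with digraph algebra $A(P)$. By a \emph{$P$-system} we mean a direct system of algebras $A(P)\otimes M_n$ with regular embeddings. Following \cite{p-afa,hp}, $P$ is \emph{functorial} if, in every commuting diagram between two $P$-systems, each linking map becomes regular after composition with sufficiently many of the given embeddings. A poset $Q$ is a \emph{retract} of $P$ if the identity of $Q$ factors through $P$ by order preserving maps.

\begin{theorem}\label{digraphs}
Let $P$ be a connected finite poset.

{\rm (a)} Canonical masas are unique up to approximately inner automorphisms in the limit of every $P$-system if and only if no retract of $P$ admits a symplectic action.

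{\rm (b)} $P$ is functorial if and only if there is no retract $Q$ of $P$ with a symplectic action for which $Q^\omega$ is also a retract of $P$.
\end{theorem}

\begin{proof}
For the limit of a $P$-system, each $J_\Omega$ is a direct limit of copies of $P$ under order preserving maps. (Adjoining a unit adds only a one-point orbit.) So $J_\Omega$ is finite, and its identity map lifts to an order preserving map into one of these copies. Thus $J_\Omega$ is a retract of $P$. The condition in (a) is therefore sufficient, by Theorem \ref{unique}.

Now let $Q$ be a retract of $P$ with a symplectic action, and let $Q^\omega$ be a retract of a connected poset $P'$. Write $\sigma:Q\to P$ and $\tau:P\to Q$ for the first pair of maps, and $\sigma',\tau'$ for the second. Consider the order arrays
\[
s=\sigma\circ t\circ\tau'\ \text{ from $P'$ to $P$},\qquad s'=\sigma'\circ\bar t\circ\tau\ \text{ from $P$ to $P'$}.
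\]
Realise $s,s',s,\dots$ by embeddings between sufficiently large matrix algebras over $A(P')$ and $A(P)$. By Lemma \ref{twist} the composite of two consecutive embeddings is regular, so we have a commuting diagram between a $P'$-system and a $P$-system. But every composite $s\circ s'\circ\dots\circ s$ is a direct sum of arrays $\sigma\circ g\circ t\circ\tau'$ with $g\in G$, and so is not regular. Taking $P'=P$ shows that the condition in (b) is necessary.

For (a) take $P'=Q^\omega$. Let $\tC$ and $C$ be canonical masas of the limit coming from the $P'$-system and the $P$-system. Suppose that an approximately inner automorphism $\alpha$ carries $\tC$ to $C$. It carries the matrix units of the first algebra to normalisers of $C$, and by \cite[Lemma 5.5]{p-book} a unitary of $C$ conjugates these to sums of matrix units. So $\alpha_*[s]$ is represented by a regular embedding, whereas $[s]$ is not. This contradicts Theorem \ref{elliott}, and completes the proof of (a).

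Finally suppose that $P$ is not functorial, and identify the limits of the two systems concerned. By (\ref{link}), after interchanging the systems if necessary, there is a piece of dimension greater than one over some orbit $\Omega$. Put $Q=J_\Omega$. Pieces over $\Omega$ have dimension at most $(|Q|!)^{1/2}$, by Lemma \ref{weyl}. Apply Lemma \ref{enlarge}, with $S=Q$, to one of maximal dimension. The subspace $Z$ is then invariant under the whole of the new piece, and so is its whole space. We obtain a piece $t_1$ of maximal dimension in which, for each $a\in Q$, the entries with label $a$ in the distinct rows have sum $1$.

By Lemma \ref{weyl} the poset $Q$ has a symplectic action for which the rows of $t_1$ belong to $Q^\omega$. In view of the sums just mentioned, every element of $Q^\omega$ occurs as a row. Apply Lemma \ref{enlarge} once more, obtaining $t_2$ and $f$. By maximality we may identify the spaces of $t_1$ and $t_2$, so that row $f(i)$ of $t_2$ is row $i$ of $t_1$. No row of $t_2$ can be disjoint from all of these, so by Lemma \ref{flat} every row of $t_2$ belongs to $Q^\omega$. This gives an order preserving map $P\to Q^\omega$. By Lemma \ref{enlarge}(iv), $f$ gives an order preserving right inverse. So $Q^\omega$ is a retract of $P$.
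\end{proof}

Both criteria can be checked by a finite computation.

\begin{example}
Let $P$ be the $4$-cycle, with two minimal and two maximal elements. The group $\mathbb Z_2^2$ acts by exchanging these pairs independently. The action is symplectic, and $P^\omega\cong P$. The rows of $t$ are the spectral resolutions of two anticommuting Pauli matrices. This recovers the known fact that the $4$-cycle is not functorial \cite{dp,p-afa}.
\end{example}

\begin{example}
Let $P$ be the $2m$-cycle, with $m\ge3$. Its proper retracts are zigzag paths, which have at most two automorphisms. The automorphism group of $P$ itself is dihedral, so a group acting symplectically would have to be $\mathbb Z_2^2$. Only four vertices would then have a nonzero stabiliser, whereas a symplectic action requires this of every vertex. Thus $P$ is functorial, and canonical masas are unique in all limits of $P$-systems. Functoriality was known for the subfamily of rigid embeddings (see \cite[Section 4]{hp}).
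\end{example}

\begin{example}
Let $P$ consist of one element below $n$ incomparable ones. Its retracts are the posets of the same form with at most $n$ upper elements. If $n\le3$ their automorphism groups have no noncyclic abelian subgroup. If $n\ge4$, then $\mathbb Z_2^2$ acts symplectically by exchanging two pairs of upper elements, and $P^\omega\cong P$. So $P$ is functorial if and only if $n\le3$. In particular, masas can fail to be unique even when the digraph has no cycles.
\end{example}

\noindent{\bf Final Remark.}
Theorem \ref{bratteli} also applies when $A$ is self-adjoint. It is then a statement about the position of a $C^*$-subalgebra containing a canonical masa, and it covers the stationary pairs of \cite{p-k0}. We have not determined the range of the invariant $\bK$, and although Weyl arrays are listed explicitly, the admissible arrays are specified only as the class which they generate. A normal form for them would bear on Problem 2 of \cite{p-afa}, which asks for the embedding semirings of functorial completions.

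\end{document}
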